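\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\sn}{^{(N)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\def\QED{\hfill\vrule height 1.5ex width 1.4ex depth -.1ex\medskip}

\begin{document}
\title{Spectral measures of arbitrary dimension\\ and non-asymptotic large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be Haar distributed on $\mathbb U(N)$, and let $\mu_p\sn$ be the matrix measure on the unit circle whose moments are the $p\times p$ corners of the powers of $U$. Gamboa and Rouault proved that, for fixed $p$ and $N\to\infty$, it obeys a large deviation principle governed by the Szeg\H{o} entropy $\I_p$. We prove the upper and lower bounds for all finite $1\le p\le N$, with the exact exponent $N\I_p$, after enlarging sets by $C\sqrt{p/N}$ in a uniform Wasserstein distance. The constant $C$ is absolute, and the order $\sqrt{p/N}$ is optimal for every $p$ and $N$. We deduce the optimal error in the Laplace principle, a large deviation principle at scale $Np$ which holds exactly when $p=o(N)$, and an operator-valued statement in a norm topology. The bounds extend to invariant ensembles with a positive, $\frac12$-H\"older equilibrium density.
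\end{abstract}

\section{Introduction}
\subsection{Random spectral measures and the Szeg\H{o} entropy}
Let $U\in\mathbb U(N)$ and $p\le N$. Compressing the resolution of the identity of $U$ to the first $p$ coordinates gives a matrix probability measure $\mu_p\sn$ on the circle. For Haar distributed $U$ and fixed $p$, Gamboa and Rouault \cite[Theorem 3.7]{GR} established the large deviation principle (LDP) at scale $N$ with rate function
\[\I_p(\nu)=-\int_\T\log\det\nu_a'\,d\lambda ,\]
where $\nu'_a$ is the density of the absolutely continuous part of $\nu$. This extended their scalar result \cite{GR0}. A projective limit then gave an LDP for operator-valued measures in the weak topology \cite[Theorem 3.10]{GR}.

Several developments followed. Gamboa, Nagel and Rouault treated ensembles with a potential and derived sum rules \cite{GNR1,GNR2,GNR3}; see also Breuer, Simon and Zeitouni \cite{BSZ}. Austin \cite{Aus} proved an LDP for several independent Haar unitaries. Missaoui \cite{Mis} expressed the real-line analogue of the projective rate function by a regularized determinant. All these LDPs are asymptotic, and $p$ is fixed before $N$ tends to infinity. More is known for some linear statistics of the weights. Husson and Ko \cite{HK} computed spherical integrals of rank $o(N)$, and Belomestny et al.\ \cite{BMNTV} gave sharp non-asymptotic bounds for scalar Dirichlet weighted sums.

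\subsection{The results of this paper}
We ask at which resolution $e^{-N\I_p}$ describes the law of $\mu_p\sn$ for given $p$ and $N$. Some blurring is needed, since $\mu_p\sn$ is atomic and so has infinite entropy. The answer is $\sqrt{p/N}$. Let $d(\mu,\nu)$ be the largest Wasserstein distance between $\langle u,\mu u\rangle$ and $\langle u,\nu u\rangle$ over unit vectors $u$, and let $\eps=5000\sqrt{p/N}$. Theorem \ref{main} states that
\[\PP(\mu_p\sn\in A)\le e^{-N\inf_{A^\eps}\I_p},\qquad \PP\big(d(\mu_p\sn,\nu)\le\eps\big)\ge\tfrac12\,e^{-N\I_p(\nu)}\]
for all $p\le N$, all Borel sets $A$ and all $\nu$, where $A^\eps$ is the $\eps$-enlargement of $A$. For every $p$ and $N$, this statement becomes false when $5000$ is replaced by $10^{-3}$. To our knowledge it is new even for $p=1$. It implies both LDPs of \cite{GR} quoted above.

The upper bound is the harder half. It is in the spirit of nonlinear large deviations \cite{CD}, and its closest relatives are the integrability inequalities of Vitale \cite{Vit} and Augeri \cite{Aug} for Gaussian and exponential variables. Here the variables are rank one matrices, the entropy is singular, and no factor $\log N$ or $e^{p^2}$ may be lost. We combine the method of mixtures \cite{Rob}, Maurey's sampling argument \cite{Pis} and Gaussian perturbation of two factors, as used by Catoni and Giulini \cite{CG}. We apply them to a square root of the dual variable, so that subharmonicity takes care of the singularity.

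Section 2 contains the deterministic material. Section 3 introduces the random model and states the results. The proofs are gathered in Section 4.

\section{Preliminaries}
\subsection{Some notations and definitions}
Let $(e_i)$ be the canonical basis of $\HH=\ell^2(\mathbb N)$ and $\HH_p=\C^p$ the span of $e_1,\dots,e_p$. The adjoint is denoted by $\dagger$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. For Hermitian matrices,
\begin{equation}\label{fact}
\pm X\le\Gamma\quad\Longrightarrow\quad X=\Gamma^{1/2}\beta\,\Gamma^{1/2}\ \text{ with }\|\beta\|\le1,\quad\text{and}\quad\|X\|_1\le\tr\Gamma .
\end{equation}
We identify $\T$ with $\mathbb R/\mathbb Z$, or with $[0,1)$, through $z=e^{2\pi ix}$. Thus $\T$ has length one, and $\lambda$ is its Lebesgue measure. The non-negative $p\times p$ matrix measures on $\T$ form the set $\M_p$. Those with total mass $I$ form $\M_p^1$, and $\lambda_p=I\lambda\in\M^1_p$. The set $\M^1(\HH)$ is defined likewise. We write $\nu(f)=\int f\,d\nu$ and $\nu_u=\langle u,\nu(\cdot)u\rangle$. Weak convergence means weak convergence of every $\nu_u$.

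\subsection{A uniform distance}
Let $\BL$ be the set of real $1$-Lipschitz functions on $\T$ bounded by one, and put
\[\|\sigma\|_\BL=\sup_{f\in\BL}\|\sigma(f)\|,\qquad d(\mu,\nu)=\|\mu-\nu\|_\BL .\]
For probability measures, $d(\mu,\nu)$ is the supremum over unit vectors $u$ of the $1$-Wasserstein distance between $\mu_u$ and $\nu_u$. In particular $d\le1/2$. On the compact set $\M_p^1$, $d$ metrizes the weak topology. On $\M^1(\HH)$ its topology is stronger. For $\nu\in\M_p$ and real $f$ we shall often use
\begin{equation}\label{sup}
\|\nu(f)\|\le\|\nu(\T)\|\sup|f| .
\end{equation}
If $A$ is a set of probability measures, $A^\eps$ consists of the probability measures at distance at most $\eps$ from some element of $A$.

\subsection{The entropy}
Let $G(t)=t-1-\log t$. For $\nu\in\M_p$ with Lebesgue decomposition $\nu'_a\lambda+\nu_s$, set
\[\I_p(\nu)=\int\tr G(\nu_a')\,d\lambda+\tr\nu_s(\T)=-\int\log\det\nu_a'\,d\lambda+\tr\big(\nu(\T)-I\big),\]
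and $\I_p(A)=\inf_A\I_p$. This functional is convex. On $\M_p^1$ it is the rate function of \cite{GR}, and so it is lower semicontinuous. For $B\ge0$ and orthonormal vectors $u_i$, Jensen's inequality gives
\begin{equation}\label{peierls}
\sum_iG(\langle u_i,Bu_i\rangle)\le\tr G(B).
\end{equation}
Hence compression to a subspace decreases $\tr G$, and it decreases the entropy.

When $H=\nu(\T)$ is invertible, we write $\nu^\circ=H^{-1/2}\nu H^{-1/2}\in\M_p^1$.

\begin{lem}\label{norm}
If $\nu\in\M_p$ and $\|H-I\|<1$, then $\I_p(\nu^\circ)\le\I_p(\nu)$ and $d(\nu,\nu^\circ)\le3\|H-I\|$. If $\mu\in\M_p^1$ and $d(\nu,\mu)<1$, then $\|H-I\|<1$ and $d(\nu^\circ,\mu)\le4d(\nu,\mu)$.
\end{lem}

The next lemma converts small losses in the exponent into small displacements.

\begin{lem}\label{gain}
Let $\nu\in\M_p^1$.
\begin{enumerate}
\item For $f\in\BL$, $\|\nu(f)-\lambda_p(f)\|_2^2\le\I_p(\nu)$. In particular $d(\nu,\lambda_p)^2\le\I_p(\nu)$.
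\item Let $N\ge p$, $\tau=\sqrt{p/N}$ and $t=N\I_p(\nu)<\infty$. There is $\nu_*\in\M_p^1$ with $d(\nu,\nu_*)\le3\tau$ and $(1+\tau)N\I_p(\nu_*)\le(t-4)_+$.
\end{enumerate}
\end{lem}

For $\nu\in\M^1(\HH)$, let $\nu^k$ be its compression to $\HH_k$, and put $\I_\infty(\nu)=\sup_k\I_k(\nu^k)$. In \cite{GR} this limit is identified under trace class and boundedness assumptions. The following formula needs neither. It is the circle version of a formula of Missaoui \cite{Mis}, and we include its short proof for completeness.

\begin{prop}\label{formula}
Let $\nu\in\M^1(\HH)$, and let $W_{ij}$ be the density of the absolutely continuous part of $\langle e_i,\nu(\cdot)e_j\rangle$. Then
\[\I_\infty(\nu)=\int\tr G(W)\,d\lambda+\sum_{i\ge1}\Big(1-\int W_{ii}\,d\lambda\Big).\]
Here $\tr G(W)=-\log\det_2W$ if $W$ is the matrix of an invertible operator with $W-I$ Hilbert--Schmidt, and $\tr G(W)=\infty$ otherwise.
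\end{prop}

\section{Randomization}
\subsection{The model}
From now on $1\le p\le N$ and
\[\tau=\sqrt{p/N},\qquad\text{so that}\qquad N\tau=p/\tau=\sqrt{Np}.\]
Let $U\in\mathbb U(N)$ have a conjugation invariant law, with eigenvalues $x_1\le\dots\le x_N$ in $[0,1)$. Let $\mu_p\sn$ be the spectral measure of $(U,\HH_p)$. Take independent standard complex Gaussian vectors $g_1,\dots,g_N\in\C^p$, independent of the eigenvalues, and set
\[\tilde\mu=\frac1N\sum_{j=1}^Ng_jg_j^\dagger\,\delta_{x_j},\qquad H=\tilde\mu(\T).\]
By right invariance, $(NH)^{-1/2}[g_1\cdots g_N]$ is distributed as the first $p$ rows of a Haar unitary and is independent of $H$ (compare \cite[Proposition 3.1]{GR}). So we may assume that
\begin{equation}\label{repr}
\mu_p\sn=\tilde\mu^\circ,\quad\text{and this measure is independent of }H.
\end{equation}

Only one property of the eigenvalues will matter. Let $K=\lfloor1/\tau\rfloor+1$, so that $1/K\le\tau$ and $Kp\le2N\tau$. For $i\in\mathbb Z/K\mathbb Z$ let $y_i=i/K$ and $\varphi_i(x)=(1-K\operatorname{dist}(x,y_i))_+$. These functions form a partition of unity. Put
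\[\xi_i=\sum_{j=1}^N\varphi_i(x_j)-\frac NK,\qquad Q=\sum_i\xi_i^2 .\]
For $M\ge2$, we say that the points $x_j$ are \emph{$M$-rigid} if
\begin{equation}\label{rigid}
\E\,e^{Q/M}\le e^{MN\tau}.
\end{equation}

Besides the Haar measure, we consider the following ensembles. Let $\rho$ be a probability measure on $\T$ with a positive, $\frac12$-H\"older density. It is the equilibrium measure of the potential $V(z)=2\int\log|z-w|\,d\rho(w)$. Let $\PP_\rho$ have density proportional to $e^{-N\tr V(U)}$ with respect to the Haar measure. The Gross--Witten potential $V(z)={\tt g}\operatorname{Re}z$ with $|{\tt g}|<1$ is an example. Let $\psi$ be the quantile function of $\rho$. It is a $C^1$ diffeomorphism of $\T$ which carries $\lambda$ to $\rho$.

\subsection{Preliminary results}
\begin{prop}\label{eig}
Under the Haar measure the eigenvalues are $2$-rigid. Under $\PP_\rho$ the points $\psi^{-1}(x_j)$ are $M$-rigid, with $M$ depending only on $\rho$.
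\end{prop}

The following bound is standard.

\begin{lem}\label{cov}
If $s_1,\dots,s_N$ are deterministic Hermitian matrices with $\|s_j\|^2\le2$, then
$\E\big\|\frac1N\sum_js_j(g_jg_j^\dagger-I)s_j\big\|\le50\tau$.
\end{lem}

For a function $T$ on $[0,1]$ with positive definite values, let
\[\mathcal L(T)=\sum_{j=1}^N\Big(\log\det T(x_j)+\langle g_j,(I-T(x_j))g_j\rangle\Big).\]
This is the log-likelihood ratio of the model in which $g_j$ has covariance $T(x_j)^{-1}$. Our main tool bounds all these ratios by one random variable.

\begin{prop}\label{mix}
Let $\tau\le1/12$. There is a random variable $\mathcal E\ge0$, with $\E(\mathcal E\mid x_1,\dots,x_N)\le1$, such that the following holds on the event $H\le2I$. For every matrix $\Gamma\ge0$ and every Lipschitz function $T>0$ on $[0,1]$ satisfying
\begin{equation}\label{adm}
\pm(T-I)\le\Gamma,\qquad\pm T'\le\Gamma\ \text{ a.e.},\qquad\int_0^1T^{-1}dx\le2I,
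\end{equation}
we have $\mathcal L(T)\le\log(2\mathcal E)+286\,N\tau\tr\Gamma$.
\end{prop}

\subsection{Large deviations for the spectral measure in every dimension}
\begin{theo}\label{main}
Let $U$ be Haar distributed on $\mathbb U(N)$, let $1\le p\le N$, and put $\eps=5000\sqrt{p/N}$. For every Borel set $A\subset\M_p^1$, every $\nu\in\M_p^1$ and every $L$-Lipschitz function $\Phi:\M_p^1\to\mathbb R$,
\begin{gather}
\PP(\mu_p\sn\in A)\le\exp\big(-N\I_p(A^\eps)\big),\label{up}\\
\PP\big(d(\mu_p\sn,\nu)\le\eps\big)\ge\tfrac12\exp\big(-N\I_p(\nu)\big),\label{low}\\
\Big|\frac1N\log\E\,e^{N\Phi(\mu_p\sn)}-\max_{\M_p^1}(\Phi-\I_p)\Big|\le2\eps L.\label{lap}
\end{gather}
The same holds with $\eps=2500M\sqrt{p/N}$ for every conjugation invariant $U$ with $M$-rigid eigenvalues.
\end{theo}

We have not tried to optimize the numerical constant. The order of $\eps$ cannot be improved.

\begin{prop}\label{sharp}
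Let $U$ be Haar distributed and $\eps=10^{-3}\sqrt{p/N}$. For all $1\le p\le N$, (\ref{low}) fails for some $\nu$ and (\ref{lap}) fails for some $\Phi$. For all $3\le p\le N$, (\ref{up}) fails for some $A$.
\end{prop}

\begin{cor}\label{pot}
Under $\PP_\rho$, the bounds (\ref{up})--(\ref{lap}) hold for all $p\le N$ with $\eps=C_\rho\sqrt{p/N}$ and with $\I_p(\nu)$ replaced by $-\int\log\det(d\nu_a/d\rho)\,d\rho$. The constant $C_\rho$ depends only on $\rho$.
\end{cor}

Equilibrium measures with gaps or with a vanishing density are not treated here.

To obtain an LDP on a fixed space when $p$ grows, fix $k$ and let $p=km$, with $m=m_N\le N/k$. For $\nu\in\M^1_{km}$, let $\Pi\nu\in\M_k^1$ be the average of its $m$ diagonal $k\times k$ blocks.

\begin{cor}\label{grow}
Under the Haar measure, $(\Pi\mu_{km_N}\sn)_N$ satisfies the LDP in $\M_k^1$ at scale $Nm_N$ with rate function $\I_k$ if and only if $m_N=o(N)$.
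\end{cor}

The case $m_N=1$ is \cite[Theorem 3.7]{GR}.

\subsection{Large deviations for operator-valued measures in the uniform distance}
For $\nu\in\M_p^1$ put $\widehat\nu=\nu\oplus I\lambda\in\M^1(\HH)$. This embedding preserves the distance and the entropy.

\begin{theo}\label{op}
Let $U$ be Haar distributed, let $p_N\to\infty$ with $p_N=o(N)$, and let $\widehat\mu\sn$ be the embedding of $\mu_{p_N}\sn$. For every $d$-open set $O$ and every $d$-closed set $F$ of $\M^1(\HH)$,
\begin{align*}
\liminf_N\frac1N\log\PP(\widehat\mu\sn\in O)&\ge-\I_\infty(O),\\
\limsup_N\frac1N\log\PP(\widehat\mu\sn\in F)&\le-\lim_{r\downarrow0}\I_\infty(F^r).
\end{align*}
The last limit equals $\I_\infty(F)$ if $F$ is weakly closed, and also if $F$ is invariant under unitary conjugation.
\end{theo}

The random measure of \cite[Theorem 3.10]{GR} has the same compression to $\HH_{p_N}$ as $\widehat\mu\sn$. The two are thus exponentially equivalent in the weak topology, and that LDP follows.

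\begin{rem}
Some condition on $F$ is necessary. Let $F_N$ be the compact set of all $\widehat\nu$ such that $\nu\in\M^1_{p_N}$ has at most $N$ support points and $\nu_{e_{p_N}}(\operatorname{Re}z)\ge1/2$. If $p_N\ne p_{N'}$, then $d(F_N,F_{N'})\ge1/(4\pi)$, so $F=\bigcup_NF_N$ is $d$-closed. We have $\I_\infty(F)=\infty$, whereas $\PP(\widehat\mu\sn\in F)\ge\PP(\operatorname{Re}U_{11}\ge1/2)\ge e^{-cN}$ for some constant $c$.
\end{rem}

\section{Proofs}
\subsection{Proof of Lemmas \ref{norm} and \ref{gain}}
We have $\I_p(\nu)=\I_p(\nu^\circ)+\tr G(H)$. For $f\in\BL$, $\nu(f)=H^{1/2}\nu^\circ(f)H^{1/2}$ and $\|\nu^\circ(f)\|\le1$. Hence
\[d(\nu,\nu^\circ)\le\|H^{1/2}-I\|\,(\|H^{1/2}\|+1)\le3\|H-I\|.\]
Taking $f=1$ shows that $\|H-I\|\le d(\nu,\mu)$. This proves Lemma \ref{norm}.

Now let $\nu\in\M_p^1$, and let $(u_i)$ be an orthonormal eigenbasis of $\nu(f)$. Since $\I_1(\nu_{u_i})$ is the relative entropy of $\lambda$ with respect to $\nu_{u_i}$, and $f$ has oscillation at most $1/2$, Pinsker's inequality and (\ref{peierls}) give
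\[\sum_i|\nu_{u_i}(f)-\lambda(f)|^2\le\sum_i\I_1(\nu_{u_i})\le\I_p(\nu).\]
This is the first part of Lemma \ref{gain}. It implies $d(\nu,\lambda_p)\le\tau\sqrt t$. If $t\le4$, take $\nu_*=\lambda_p$. Otherwise take $\nu_*=(1-\theta)\nu+\theta\lambda_p$ with $\theta=\min(1,\tau+2/\sqrt t)$. Then $d(\nu,\nu_*)=\theta\,d(\nu,\lambda_p)\le3\tau$. If $\theta=1$ the entropy of $\nu_*$ vanishes. If $\theta<1$, convexity gives
\[(1+\tau)N\I_p(\nu_*)\le(1-\theta+\tau)t=t-2\sqrt t\le t-4.\]
\QED

\subsection{Proof of Proposition \ref{formula}}
Let $W^k$ be the $k\times k$ corner of $W$. Then
\[\I_k(\nu^k)=\int\tr G(W^k)\,d\lambda+\sum_{i\le k}\Big(1-\int W_{ii}\,d\lambda\Big).\]
By (\ref{peierls}), $\tr G(W^k)$ increases with $k$ and is at most $\tr G(W)$. At a point where it stays bounded, the spectra of the $W^k$ lie in a compact subset of $(0,\infty)$. Then $W$ is bounded and invertible, and $G(W^k\oplus I)\to G(W)$ strongly. By Fatou's lemma the trace of $G(W)$ is at most $\lim_k\tr G(W^k)$. In particular $W-I$ is Hilbert--Schmidt. So $\tr G(W^k)\uparrow\tr G(W)$ almost everywhere, and monotone convergence concludes. \QED

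\subsection{Proof of Proposition \ref{eig}}
For a real continuous $\phi$, put $[\phi]^2=\sum_{k\ge1}k|\widehat\phi_k|^2$. Under the Haar measure,
\begin{equation}\label{szego}
\E\exp\sum_j\phi(x_j)\le\exp\big(N\lambda(\phi)+[\phi]^2\big).
\end{equation}
Indeed, the left side is a Toeplitz determinant, and by the strong Szeg\H{o} theorem its product with $e^{-N\lambda(\phi)}$ increases to $e^{[\phi]^2}$ (see \cite[Chapter 6]{Sim}).

For $\theta\in\mathbb R^K$ let $\phi=\sum_i\theta_i\varphi_i$. Then $\|\phi\|_{L^2}^2\le|\theta|^2/K$ and $\|\phi'\|_{L^2}^2\le4K|\theta|^2$, so
\begin{equation}\label{half}
[\phi]^2\le\frac1{4\pi}\|\phi\|_{L^2}\|\phi'\|_{L^2}\le|\theta|^2/4 .
\end{equation}
Thus $\E\exp\sum_i\theta_i\xi_i\le e^{|\theta|^2/4}$. Averaging over a standard Gaussian vector $\theta$ gives $\E e^{Q/2}\le2^{K/2}\le e^{N\tau}$.

We turn to $\PP_\rho$. Below, $c\ge1$ denotes constants depending only on $\rho$. We have $\widehat V_0=0$ and $\widehat V_k=-\widehat\rho_k/|k|$ for $k\ne0$. Hence $\rho(V)=-2[V]^2$, and (\ref{szego}) gives
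\begin{equation}\label{numer}
\E\exp\sum_j(\phi-NV)(x_j)\le\exp\big(N\rho(\phi)+[\phi]^2+N^2[V]^2\big).
\end{equation}
To bound the partition function from below, let
\[\kappa(x,y)=\log\Big|\frac{\sin\pi(\psi(x)-\psi(y))}{\sin\pi(x-y)}\Big|,\qquad\kappa(x,x)=\log\psi'(x).\]
As $\psi'$ is positive and $\frac12$-H\"older, $|\kappa(x,y)-\kappa(x,x)|\le c\operatorname{dist}(x,y)^{1/2}$. Also $\iint\kappa=\rho(V)/2=-[V]^2$. The two-point function of the Haar eigenvalues is $N^2-NF_N(x-y)$, where $F_N$ is the Fej\'er kernel. Change variables by $\psi$ in Weyl's formula and apply Jensen's inequality:
\begin{align*}
\log\E\,e^{-N\sum_jV(x_j)}&\ge\E\Big(\sum_{i,j}\kappa(x_i,x_j)-N\sum_jV(\psi(x_j))\Big)\\
&=N^2[V]^2+N\iint\big(\kappa(x,x)-\kappa(x,y)\big)F_N(x-y)\,dx\,dy\\
&\ge N^2[V]^2-c\sqrt N.
\end{align*}
Use (\ref{numer}) with $\phi=\sum_i\theta_i\varphi_i\circ\psi^{-1}$, for which $[\phi]^2\le c|\theta|^2$ as in (\ref{half}). For the $\xi_i$ built on the points $\psi^{-1}(x_j)$ we get
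\[\E_\rho\exp\sum_i\theta_i\xi_i\le\exp(c\sqrt N+c|\theta|^2).\]
Averaging over independent centered Gaussian $\theta_i$ of variance $1/(4c)$ gives $\E_\rho e^{Q/(8c)}\le e^{c\sqrt N}2^{K/2}$. Since $\sqrt N\le N\tau$, (\ref{rigid}) holds with $M=8c$. \QED

\subsection{Proof of Lemma \ref{cov}}
Let $S=\sum_js_j(g_jg_j^\dagger-I)s_j$. For a unit vector $u$, $\langle u,Su\rangle$ is a sum of $N$ independent centered standard exponential variables with coefficients in $[0,2]$. So $\log\E e^{\theta\langle u,Su\rangle}\le4N\theta^2$ for $|\theta|\le1/4$. The unit sphere has a $\frac14$-net with at most $9^{2p}$ points, and $\|S\|$ is at most twice the maximum of $|\langle u,Su\rangle|$ on this net. With $\theta=\tau/4$ we obtain
\[\E\|S\|\le2\theta^{-1}\big(\log(2\cdot9^{2p})+4N\theta^2\big)\le50N\tau.\]
\QED

\subsection{Proof of Proposition \ref{mix}}
For a $p\times p$ matrix function $R$ on $[0,1]$, put
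\[\Lambda(R)=\sum_j\Big(\log|\det R(x_j)|^2+|g_j|^2-|R(x_j)g_j|^2\Big).\]
For deterministic $R$ we have $\E(e^{\Lambda(R)}\mid x_1,\dots,x_N)\le1$.

Let $\mathsf X_m(x)$ be a $p\times m$ matrix of independent complex Brownian motions with standard complex Gaussian initial values, so that each entry has variance $1+x$. Let $\mathsf Y_m$ be an independent $m\times p$ standard complex Gaussian matrix. Denote by $\E'$ the expectation over these auxiliary variables. With $\sigma^2=1/(N\tau)$, define
\[\mathcal E=\sum_{m=0}^p2^{-m-1}\,\E'\exp\Lambda\big(I+\sigma^2\mathsf X_m\mathsf Y_m\big),\]
the product being zero for $m=0$. Then $\E(\mathcal E\mid x_1,\dots,x_N)\le1$.

The Cameron--Martin space of a column of $\mathsf X_m$ is the space $\mathfrak S$ of absolutely continuous $a:[0,1]\to\C^p$ with finite squared norm $|a(0)|^2+\int|a'|^2$. We identify a $p\times m$ matrix function $D$ with the operator $u\mapsto D(\cdot)u$ from $\C^m$ to $\mathfrak S$. Evaluation at a point has norm at most $\sqrt2$ on $\mathfrak S$, so
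\begin{equation}\label{eval}
\|D(x)\|\le\sqrt2\,\|D\|,\qquad\|D(x)\|_2\le\sqrt2\,\|D\|_2 .
\end{equation}
From now on the $x_j$ and $g_j$ are fixed, with $\sum_jg_jg_j^\dagger\le2NI$. Let $(T,\Gamma)$ satisfy (\ref{adm}), and put $\ell=\tr\Gamma$.

\medskip\noindent\textbf{Step 1. A square root with small trace norm.}
Let $T_1=T+\tau\Gamma$. Then $\pm(T_1-I)\le2\Gamma$ and $\int T_1^{-1}\le2I$. Solve the linear equation
\[R'=\tfrac12RT_1^{-1}T_1',\qquad R(0)=T_1(0)^{1/2}.\]
This is Uhlmann's parallel transport \cite{Uhl}. Both $R^\dagger R$ and $T_1$ solve $Y'=\frac12(T_1'T_1^{-1}Y+YT_1^{-1}T_1')$ with the same initial value. Hence $R^\dagger R=T_1$, and
\begin{equation}\label{s1}
\Lambda(R)=\mathcal L(T_1)\ge\mathcal L(T)-2N\tau\ell .
\end{equation}
By (\ref{fact}), $T_1'=\Gamma^{1/2}\beta\Gamma^{1/2}$ with $\|\beta(x)\|\le1$. So $R'=Z\Gamma^{1/2}$, where $Z=\frac12(R^\dagger)^{-1}\Gamma^{1/2}\beta$ satisfies
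\[\int_0^1\|Z\|_2^2\le\frac14\int_0^1\tr(\Gamma T_1^{-1})\le\frac\ell2 .\]
Moreover $\|R(0)-I\|_1\le\|T_1(0)-I\|_1\le2\ell$. Write
\[D(x)=R(x)-I=R(0)-I+\Big(\int_0^xZ\Big)\Gamma^{1/2}.\]
As an operator into $\mathfrak S$, the last term is a product of two operators with Hilbert--Schmidt norms at most $\sqrt\ell$. Therefore $\|D\|_1\le3\ell$.

\medskip\noindent\textbf{Step 2. Reduction of the rank.}
Let $P$ be the spectral projection of $\Gamma$ for $[0,\tau]$, so that $\rank(I-P)\le\ell/\tau$. We first check that
\begin{equation}\label{inv}
\|PR(x)^{-1}\|\le4 .
\end{equation}
For $v\in\C^p$ and $w=Pv$, (\ref{fact}) gives
\[|w|^2=\langle w,T_1v\rangle-\langle w,(T_1-I)v\rangle\le|Rw|\,|Rv|+2|\Gamma^{1/2}w|\,|\Gamma^{1/2}v|.\]
Here $|Rw|^2\le(1+2\tau)|w|^2$ and $|\Gamma^{1/2}w|^2\le\tau|w|^2$. Also $|\Gamma^{1/2}v|^2\le|Rv|^2/\tau$, because $T_1\ge\tau\Gamma$. So $|w|\le4|Rv|$, which is (\ref{inv}).

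Take a singular value decomposition $DP=\sum_rs_ra_ru_r^\dagger$. The $a_r$ are orthonormal in $\mathfrak S$, the $u_r$ are orthonormal in the range of $P$, and $\sum_rs_r\le3\ell$. Define independent variables $\widehat s_r$, with expectation denoted by $\E''$, as follows. If $s_r\ge\tau$, then $\widehat s_r=s_r$. Otherwise $\widehat s_r$ equals $\tau$ with probability $s_r/\tau$, and $0$ with the remaining probability. Put
\[\zeta=\sum_r(\widehat s_r-s_r)a_ru_r^\dagger,\qquad\widehat D=D+\zeta=D(I-P)+\sum_r\widehat s_ra_ru_r^\dagger .\]
Then
\begin{equation}\label{size}
\E''\rank\widehat D\le4\ell/\tau,\qquad\E''\|\widehat D\|_1\le6\ell .
\end{equation}
Furthermore $\E''\zeta=0$, $\zeta=\zeta P$, $\|\zeta\|\le\tau$ and $\E''\|\zeta\|_2^2\le3\tau\ell$. By (\ref{eval}) and (\ref{inv}), the centered matrix $X=\zeta(x)R(x)^{-1}$ satisfies $\|X\|\le4\sqrt2\tau\le1/2$ and $\E''\|X\|_2^2\le96\tau\ell$. The series of the logarithm gives $\log|\det(I+X)|\ge\operatorname{Re}\tr X-\|X\|_2^2$. Hence, for every $x$,
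\[\E''\log|\det(I+\widehat D(x))|^2\ge\log|\det R(x)|^2-192\tau\ell .\]
On average, the sum $\sum_j|R(x_j)g_j|^2$ increases by
\[\sum_j\E''|\zeta(x_j)g_j|^2\le\sum_r2\tau s_r\sum_j|\langle u_r,g_j\rangle|^2\le12N\tau\ell .\]
Altogether,
\begin{equation}\label{s2}
\E''\Lambda(I+\widehat D)\ge\Lambda(R)-204N\tau\ell .
\end{equation}

\noindent\textbf{Step 3. Gaussian perturbation.}
Fix a value of $\widehat D$, with rank $m$ and trace norm $s$. Factor it as $\widehat D=AB$, where $B:\C^p\to\C^m$, $A:\C^m\to\mathfrak S$ and $\|A\|_2^2=\|B\|_2^2=s$. Let
\[\widetilde R=I+(A+\sigma\mathsf X_m)(B+\sigma\mathsf Y_m).\]
The law of $(A+\sigma\mathsf X_m,B+\sigma\mathsf Y_m)$ has relative entropy $2s/\sigma^2=2N\tau s$ with respect to the law of $(\sigma\mathsf X_m,\sigma\mathsf Y_m)$. By a change of measure and Jensen's inequality,
\[\log(2\mathcal E)\ge\E'\Lambda(\widetilde R)-2N\tau s-m\log2 .\]
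Multiplying $(\mathsf X_m,\mathsf Y_m)$ by a complex number $\omega$ turns $\det\widetilde R(x)$ into a polynomial in $\omega$. For $|\omega|=1$ it does not change the law. By subharmonicity,
\[\E'\log|\det\widetilde R(x)|\ge\log|\det(I+\widehat D(x))| .\]
The three random terms in $\widetilde R(x)g$ are centered and uncorrelated, so
\[\E'|\widetilde R(x)g|^2\le|(I+\widehat D(x))g|^2+2\sigma^2p|Bg|^2+2\sigma^2s|g|^2+2\sigma^4pm|g|^2 .\]
Summed over the pairs $(x_j,g_j)$, the last three terms give at most $8\sigma^2Nps+4\sigma^4Np^2m=8N\tau s+4pm$. Thus
\[\log(2\mathcal E)\ge\Lambda(I+\widehat D)-10N\tau\|\widehat D\|_1-5p\rank\widehat D .\]
Apply $\E''$ and use (\ref{s1}), (\ref{size}), (\ref{s2}) and $p/\tau=N\tau$. This gives
\[\log(2\mathcal E)\ge\mathcal L(T)-(2+204+60+20)N\tau\ell .\]
\QED

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{eig} it suffices to treat $M$-rigid eigenvalues, with $\eps=2500M\tau$. Write $\mu=\mu_p\sn$ and, for $r>0$,
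\[\I^r(\mu)=\min\{\I_p(\nu):\nu\in\M_p^1,\ d(\mu,\nu)\le r\}.\]
This is a finite, lower semicontinuous function of $\mu$. Along with (\ref{up}) and (\ref{low}) we shall prove
\begin{equation}\label{expmom}
\E\,e^{N\I^\eps(\mu)}\le2 .
\end{equation}
These three bounds are trivial when $\eps\ge1/2$. So in proving them we assume $M\tau\le1/5000$.

Let $\mathcal B=\{Q>2M^2N\tau\}$ and $\mathcal Z=\frac Q{2M}1_{\mathcal B}$. On $\mathcal B$ we have $\mathcal Z\le Q/M-MN\tau$. Hence (\ref{rigid}) and $K\le2N\tau$ give
\begin{equation}\label{bad}
\PP(\mathcal B)\le\tfrac12,\qquad\E e^{\mathcal Z}\le2,\qquad\sqrt{KQ}\le2MN\tau\ \text{ outside }\mathcal B .
\end{equation}

\subsubsection{The upper bound}
We work on $\Omega=\{\|H-I\|\le100\tau\}$. By Lemma \ref{cov}, $\PP(\Omega)\ge1/2$.

\medskip\noindent\textbf{Step 1. Duality.}
For $K$-tuples of Hermitian matrices, put
\[[W]=\frac1K\sum_iW_i\delta_{y_i},\qquad\langle F,W\rangle=\frac1K\sum_i\tr F_iW_i .\]
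Let $a_i=K\tilde\mu(\varphi_i)$ and $\eta=150M\tau$. Let $W$ minimize
\[J(W)=\frac1K\sum_i\tr G(W_i)\qquad\text{subject to}\quad W_i>0,\quad\|[W-a]\|_\BL\le\eta .\]
The tuple $(a_i+\eta I)$ is admissible, and $J$ tends to infinity at singular tuples, so a minimizer exists. Its mean $\overline W=\frac1K\sum_iW_i$ satisfies $\overline W\le H+\eta I\le2I$.

Put $T_i=W_i^{-1}$, $\gamma_i=\log\det T_i$ and $F_i=I-T_i$. Then $F$ is the gradient of $J$ at $W$. Let $\ell$ be its norm dual to $Y\mapsto\|[Y]\|_\BL$. Optimality gives $\langle F,a-Y-W\rangle\ge0$ whenever $\|[Y]\|_\BL\le\eta$. So $\langle F,W\rangle\le\langle F,a\rangle-\eta\ell$. Since $\tr G(W_i)=\gamma_i+\tr F_iW_i$,
\begin{equation}\label{dual}
J(W)\le\frac1K\sum_i\gamma_i+\langle F,a\rangle-\eta\ell .
\end{equation}
The dual unit ball is the convex hull of the compact symmetric set of tuples $(f(y_i)uu^\dagger)_i$, with $f\in\BL$ and $|u|=1$. Thus $F_i=\sum_rc_rf_r(y_i)u_ru_r^\dagger$, with $c_r\ge0$ and $\sum_rc_r=\ell$. Set
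\[\Gamma=\sum_rc_ru_ru_r^\dagger,\qquad T=\sum_i\varphi_iT_i .\]
Then $\tr\Gamma=\ell$, $\pm F_i\le\Gamma$ and $\pm(T_{i+1}-T_i)\le\Gamma/K$. Operator convexity of the inverse gives $\int T^{-1}\le\overline W$. So (\ref{adm}) holds.

We have $N\langle F,a\rangle=\sum_j\langle g_j,(I-T(x_j))g_j\rangle$. By concavity, $\sum_i\gamma_i\varphi_i\le\log\det T$. Hence (\ref{dual}) yields
\begin{equation}\label{dual2}
NJ(W)\le\mathcal L(T)-\sum_i\xi_i\gamma_i-N\eta\ell .
\end{equation}

\noindent\textbf{Step 2. The eigenvalue term.}
By concavity again,
\[\gamma_{i+1}-\gamma_i\le\tr W_i(T_{i+1}-T_i)\le\tr(W_i\Gamma)/K.\]
Going round the circle, we find that $\gamma$ has oscillation at most $\tr(\overline W\Gamma)\le2\ell$. As $\sum_i\xi_i=0$, outside $\mathcal B$ we get
\[\Big|\sum_i\xi_i\gamma_i\Big|\le\ell\sqrt{KQ}\le2MN\tau\ell .\]
On $\mathcal B$ we use $\log^2t\le t+t^{-1}-2$ instead. With (\ref{sup}) it gives
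\[\sum_i\gamma_i^2\le p\sum_i\tr(T_i+W_i-2I)=Kp\,\langle F,W-I\rangle\le3Kp\ell\le6N\tau\ell .\]
So $|\sum_i\xi_i\gamma_i|\le\sqrt{6QN\tau\ell}\le Q/(2M)+3MN\tau\ell$. In both cases the sum is at most $\mathcal Z+3MN\tau\ell$ in modulus. Since $286+3M\le150M$, (\ref{dual2}) and Proposition \ref{mix} give
\[NJ(W)\le\log(2\mathcal E)+\mathcal Z .\]

\noindent\textbf{Step 3. Conclusion.}
Let $\nu$ have density $\sum_i\varphi_iW_i$. By convexity, $\I_p(\nu)\le J(W)$. By (\ref{sup}), $d(\nu,[W])$ and $d([a],\tilde\mu)$ are at most $2\tau$. By Lemma \ref{norm}, $d(\tilde\mu,\mu)\le300\tau$. Thus $d(\nu,\mu)\le304\tau+\eta\le302M\tau<1$. Apply Lemma \ref{norm} to $\nu$ and put $r=1208M\tau$. On $\Omega$ we obtain
\[e^{N\I^r(\mu)}\le e^{N\I_p(\nu^\circ)}\le2\mathcal Ee^{\mathcal Z}.\]
The right side has mean at most $4$, because $\mathcal Z$ depends only on the eigenvalues. By (\ref{repr}), $\Omega$ is independent of $\mu$. Hence $\E e^{N\I^r(\mu)}\le8$.

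Lemma \ref{gain} shows that $S=N\I^{r+3\tau}(\mu)$ is at most $(N\I^r(\mu)-4)_+$. Since $8e^{-4}<1/6$,
\begin{equation}\label{tail}
\E e^S\le2,\qquad\PP(S\ge s)\le\tfrac16e^{-s}\quad(s>0).
\end{equation}
As $r+3\tau\le\eps$, this proves (\ref{expmom}). If $\mu\in A$ then $S\ge N\I_p(A^\eps)$, so (\ref{up}) follows as well.

\subsubsection{The lower bound}
Let $\nu\in\M_p^1$ and $t=N\I_p(\nu)<\infty$. We first prove
\begin{equation}\label{prelow}
\PP\big(d(\mu,\nu)\le2056M\tau\big)\ge\tfrac18e^{-(1+\tau)t}.
\end{equation}

\noindent\textbf{Step 1. Blocks.}
The indicator of an arc $\Delta$ is dominated by a sum of at most $K\lambda(\Delta)+3$ functions $\varphi_i$. So, outside $\mathcal B$, the number of eigenvalues in $\Delta$ is at most
\[N\lambda(\Delta)+3N/K+\sqrt{KQ}\le N(\lambda(\Delta)+4M\tau).\]
Applied to $[0,x_j]$ and $[x_j,1)$, this gives $|x_j-j/N|\le4M\tau$ for all $j$.

Split $\{1,\dots,N\}$ into consecutive blocks $B_1,\dots,B_q$ of sizes $n_i\in[N\tau,3N\tau]$. Note that $p\le\tau n_i$. Let $\Delta_i=\bigcup_{j\in B_i}[\frac{j-1}N,\frac jN)$, with left endpoint $t_i$. Put
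\[b_i=\frac N{n_i}\nu(\Delta_i),\qquad X_i=\frac1{n_i}\sum_{j\in B_i}g_jg_j^\dagger,\qquad\{Y\}=\sum_i\frac{n_i}NY_i\,\delta_{t_i}\ \text{ for a tuple }Y.\]
We have $\sum_in_ib_i=NI$. By Jensen's inequality, $b_i>0$ and $\sum_in_i\tr G(b_i)\le t$. By (\ref{sup}), $d(\{b\},\nu)\le3\tau$. In the same way, outside $\mathcal B$, $d(\tilde\mu,\{X\})\le6M\tau\|H\|$.

Suppose that $\mathcal B$ does not occur and that $d(\{X\},\{b\})\le1000\tau$. Then $\|H\|\le2$ and $d(\tilde\mu,\nu)\le514M\tau$. By Lemma \ref{norm}, $d(\mu,\nu)\le2056M\tau$. Since $X$ is independent of $\mathcal B$, (\ref{prelow}) will follow from
\begin{equation}\label{wish}
\PP\big(d(\{X\},\{b\})\le1000\tau\big)\ge\tfrac14e^{-(1+\tau)t}.
\end{equation}

\noindent\textbf{Step 2. A change of variables.}
The $X_i$ are independent complex Wishart matrices with mean $I$. Their densities on the positive cone are proportional to $(\det X_i)^{n_i-p}e^{-n_i\tr X_i}$. A dilation by $b_i$ would amplify their fluctuations too much. We therefore dilate by a factor at most $2$, and translate for the rest. Let
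\[s_i=\min(b_i,2)^{1/2},\qquad h_i=(b_i/2-I)_+,\]
\[\Psi(X)_i=s_i(X_i+h_i)s_i=b_i+s_i(X_i-I)s_i .\]
The affine map $\Psi$ has Jacobian $\prod_i(\det s_i)^{2p}$. Hence, for every Borel set $\mathcal A$ of positive tuples, $\PP(X\in\Psi(\mathcal A))=\E(1_{\mathcal A}(X)e^{\Theta(X)})$, where
\[\Theta(X)=\sum_i\Big(n_i\log\det s_i^2+(n_i-p)\log\frac{\det(X_i+h_i)}{\det X_i}-n_i\tr\big(\Psi(X)_i-X_i\big)\Big).\]
This function is convex. Indeed, the second derivative of $\log\det(X+h)-\log\det X$ in a Hermitian direction $Y$ is $\tr[(X^{-1}Y)^2]-\tr[((X+h)^{-1}Y)^2]$, which is non-negative because $X^{-1}\ge(X+h)^{-1}$. Since $(\log(x/2))_+\le G(x)$ and $p\le\tau n_i$,
\[\Theta(I,\dots,I)=-\sum_i\big(n_i\tr G(b_i)+p\log\det(I+h_i)\big)\ge-(1+\tau)t .\]
By convexity, $\Theta(X)-\Theta(I,\dots,I)$ dominates a linear form in $(X_i-I)_i$. Such a form is a linear combination of independent centered exponential variables. A centered real variable with a log-concave density is non-negative with probability at least $1/e$ \cite[Lemma 5.4]{LV}. So $\Theta(X)\ge-(1+\tau)t$ with probability at least $1/e$.

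Let $S_k=\sum_{i\le k}\frac{n_i}Ns_i(X_i-I)s_i$. Summation by parts gives
\[d(\{\Psi(X)\},\{b\})\le\|S_q\|+\sum_{k<q}\frac{n_k}N\|S_k\|.\]
By Lemma \ref{cov} the right side has mean at most $100\tau$. So the set $\mathcal A$ on which $\Theta(X)\ge-(1+\tau)t$ and $d(\{\Psi(X)\},\{b\})\le1000\tau$ has probability at least $1/e-1/10>1/4$. This proves (\ref{wish}).

\medskip\noindent\textbf{Step 3. Conclusion.}
If $t>4$, apply (\ref{prelow}) to the measure $\nu_*$ of Lemma \ref{gain}. As $e^4>8$, this gives (\ref{low}). If $t\le4$, then $d(\nu,\lambda_p)\le2\tau$. By (\ref{tail}), $S=0$ with probability at least $5/6$, and in that case $d(\mu,\lambda_p)\le r+3\tau$. Again (\ref{low}) follows.

\subsubsection{The Laplace transform}
We have $\Phi(\mu)\le\max(\Phi-\I_p)+\I^\eps(\mu)+\eps L$. Together with (\ref{expmom}), and with (\ref{low}) applied at a maximizer, this bounds the left side of (\ref{lap}) by $\eps L+N^{-1}\log2$. If $L\ge L_0=1/(N\tau)$, this is at most $(\eps+\tau)L$.

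Now let $L\le L_0$, and note that $L_0\le\tau$. We may assume $\Phi(\lambda_p)=0$. By Lemma \ref{gain}, $0\le\max(\Phi-\I_p)\le L^2/4\le\tau L$. Put $\varrho=d(\mu,\lambda_p)$. Jensen's inequality and the case $\Phi=L_0\,d(\cdot,\lambda_p)$, already treated, give
\[\big|\log\E e^{N\Phi(\mu)}\big|\le\log\E e^{NL\varrho}\le\frac L{L_0}\log\E e^{NL_0\varrho}\le NL(\eps+2\tau).\]
Since $3\tau\le\eps$, (\ref{lap}) follows. \QED

\subsection{Proof of Proposition \ref{sharp}}
Let $m_1(\nu)=\int z\,d\nu$, so that $\|m_1(\nu)-m_1(\nu')\|\le4\pi d(\nu,\nu')$. Put
\[A=\{\nu:\|m_1(\nu)\|_2^2\ge p^2/(8N)\}.\]
If $\mu_p\sn\notin A$, more than half of the entries $U_{ij}$ with $i,j\le p$ satisfy $|U_{ij}|^2\le1/(4N)$. Each entry does so with probability $1-(1-\frac1{4N})^{N-1}<1/4$. By Markov's inequality, $\PP(\mu_p\sn\in A)>1/2$.

On $A$ we have $\|m_1(\nu)\|\ge\tau/\sqrt8$, so $d(\nu,\lambda_p)\ge\tau/36$. Hence (\ref{low}) fails at $\nu=\lambda_p$. For $\Phi=L\,d(\cdot,\lambda_p)$, the left side of (\ref{lap}) is at least $L\tau/72-L^2/4$. This exceeds $2\eps L$ for small $L$.

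On $A^\eps$ we have $\|m_1(\nu)\|_2\ge p/\sqrt{8N}-4\pi\eps\sqrt p\ge p/(3\sqrt N)$. The matrix Szeg\H{o} theorem \cite[Theorem 2.13.5]{Sim} states that $\I_p(\nu)=-\sum_j\log\det(I-\alpha_j^\dagger\alpha_j)$, where the $\alpha_j$ are the Verblunsky coefficients and $\alpha_0^\dagger=m_1(\nu)$. Thus $N\I_p(A^\eps)\ge p^2/9$, and (\ref{up}) fails for $p\ge3$. \QED

\subsection{Proof of Corollaries \ref{pot} and \ref{grow}}
Under $\PP_\rho$, the matrix $\psi^{-1}(U)$ is conjugation invariant, and its eigenvalues are $M$-rigid by Proposition \ref{eig}. So Theorem \ref{main} applies to its spectral measure. The pushforward by $\psi$ maps this measure to $\mu_p\sn$. It is a bijection of $\M_p^1$ with Lipschitz constant at most $\sup\psi'$, and it carries $\I_p$ to the entropy relative to $\rho$. This proves Corollary \ref{pot}.

The map $\Pi$ is $1$-Lipschitz. Fischer's determinant inequality and convexity give $\I_{km}(\nu)\ge m\I_k(\Pi\nu)$, with equality when $\nu$ is a direct sum of $m$ equal blocks. So (\ref{up}) and (\ref{low}) hold for $\Pi\mu_{km}\sn$, with exponent $Nm\I_k$ and $\eps=5000\sqrt{km/N}$. If $m=o(N)$, then $\eps\to0$. By compactness and lower semicontinuity, $\I_k(F^\eps)\to\I_k(F)$ for closed $F$, and the LDP follows.

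Conversely, suppose that $m\ge cN$ along a subsequence, with $c>0$. Let $f_n(x)=(1-n\operatorname{dist}(x,0))_+$. The open set $O_n=\{\nu:\tr\nu(f_n)>1/3\}$ contains $\frac12(\lambda+\delta_0)I$, whose entropy is $k\log2$. Since $km\le N$, the LDP would give
\[\PP(\Pi\mu_{km}\sn\in O_n)\ge e^{-N^2(\log2+o(1))}\quad\text{for every }n.\]
Along the subsequence, this event implies $\frac1N\sum_jf_n(x_j)\ge c/3$. Hiai and Petz \cite{HP} proved the LDP at scale $N^2$ for the empirical eigenvalue distribution, with the logarithmic energy as good rate function. This energy is infinite for measures with an atom. So its infimum on the decreasing closed sets $\{\sigma:\sigma(f_n)\ge c/3\}$ tends to infinity with $n$. This is a contradiction. \QED

\subsection{Proof of Theorem \ref{op}}
Put $B_\nu(f)=\nu(f)-\lambda(f)I$. By Lemma \ref{gain}, $\|B_\nu(f)\|_2^2\le\I_\infty(\nu)$ for $f\in\BL$. The set $\BL$ is compact in the uniform norm, and $f\mapsto B_\nu(f)$ is $2$-Lipschitz. So if $\I_\infty(\nu)<\infty$, the $B_\nu(f)$ form a compact set of compact operators, and $d(\nu,\widehat{\nu^k})\to0$. The lower bound now follows from (\ref{low}) applied to $\nu^{p_N}$. The upper bound follows from (\ref{up}).

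It remains to identify the limit. Let $\lim_{r\downarrow0}\I_\infty(F^r)<a$, and choose $\nu_n\in F^{1/n}$ with $\I_\infty(\nu_n)\le a$. The level set $\{\I_\infty\le a\}$ is compact in the metrizable weak topology \cite[Theorem 3.10]{GR}. If $F$ is weakly closed, a weak limit point of $(\nu_n)$ lies in $F$, so $\I_\infty(F)\le a$.

Suppose instead that $F$ is invariant. The functional $\I_\infty$ is invariant too. Indeed, by lower semicontinuity and monotonicity under compression, it is the supremum of the entropies of all finite-dimensional compressions. Choose increasing finite $1/l$-nets $\mathcal N_l$ of $\BL$. Let $E_{n,l}$ be spanned by $e_1,\dots,e_l$ and by the eigenvectors of the $B_{\nu_n}(f)$, $f\in\mathcal N_l$, whose eigenvalues have modulus at least $1/l$. These spaces increase with $l$ and have dense union. By the Hilbert--Schmidt bound, $\dim E_{n,l}\le k_l$ for some $k_l$ independent of $n$. After conjugating each $\nu_n$ by a unitary which maps $E_{n,l}$ into $\HH_{k_l}$ for all $l$, we have
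\[d\big(\nu_n,\widehat{\nu_n^{k_l}}\big)\le6/l\qquad\text{for all }n,l .\]
A weakly convergent subsequence is therefore Cauchy for $d$, and it converges for $d$ to its weak limit. This limit lies in $F$, so again $\I_\infty(F)\le a$. \QED

\end{document}
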